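# The limits of power for false discovery rate control under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The e-BH and Benjamini–Yekutieli (BY) procedures have recently been improved by randomization, closure and anchoring. We ask how far such improvements can go, and bound the power of every procedure that controls the false discovery rate at level $\alpha$ under arbitrary dependence. For e-values, one explicit rule is uniformly most powerful up to $2\alpha$, for every number of hypotheses and every distribution. No rule can achieve less than $\alpha(1-\alpha)$ in place of $2\alpha$. For p-values and sparse signals, every procedure is matched, up to an additive $\alpha$, by calibrating each p-value separately and applying one fixed e-value rule. Finally, we compute the exact limiting minimax power at the BY scale. The logarithmic correction is necessary for every procedure, even when the data happen to be independent. The sharp constant is $\log\frac1{1-\alpha}$, where BY has $\alpha$.

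## 1. Background and results

### 1.1 Setting

Fix $\alpha\in(0,1)$ and $K$ hypotheses. A *model* $M$ consists of a set $N\subseteq[K]$ of true nulls and a joint law for the input vector. There are two kinds of input:

- *e-values* $X\in[0,\infty)^K$, with $\mathbb E X_i\le1$ for $i\in N$;
- *p-values* $P\in[0,1]^K$, with $\mathbb P(P_i\le t)\le t$ for all $t\in[0,1]$ and $i\in N$.

Nothing else is assumed. Write $A=[K]\setminus N$ and $k=|A|$.

A *procedure* $D$ measurably maps the input and an independent random seed to a rejection set $R$. It is *valid* if in every model
$$\mathrm{FDR}=\mathbb E\,\frac{|R\cap N|}{|R|\vee1}\le\alpha .$$

For $k\ge1$, its *power* is $\operatorname{Pow}(D,M)=\mathbb E|R\cap A|/k$, computed with the hypotheses presented in uniformly random order. This is the ordinary average power if the procedure is symmetric, or if the signals are placed at random. The convention only prevents a competitor from knowing in advance *where* the signals are.

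Running a valid procedure on a randomly permuted input gives a valid procedure with the same power. In the proofs we may therefore assume that competitors are *symmetric*: permuting the input permutes the law of $R$.

The *regret* of $D$ is
$$\operatorname{Reg}(D)=\sup_M\ \sup_{D'\text{ valid}}\ \big[\operatorname{Pow}(D',M)-\operatorname{Pow}(D,M)\big].$$
Here $D'$ may be tailored to the number of signals, their strength and the dependence. Regret zero would mean that $D$ is uniformly most powerful.

For a vector $v$, write $v(S)=\sum_{i\in S}v_i$ and $\bar v(S)=v(S)/|S|$, with $\bar v(\varnothing)=0$. At a fixed input, define the *inclusion probabilities* and *shares* of a procedure by averaging over the seed:
$$\pi_i=\mathbb P(i\in R),\qquad w_i=\mathbb E\,\frac{\mathbf 1\{i\in R\}}{|R|\vee1}.$$
Then $w([K])\le1$ and $\mathrm{FDR}=\mathbb E\,w(N)$. Throughout, $U$ is an independent uniform variable on $(0,1)$, and $H_s=\sum_{r\le s}1/r$.

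### 1.2 What was known

**E-values.** Wang and Ramdas [14] introduced e-BH. Xu and Ramdas [15] improved it by randomization, and Xu et al. [16] by closure.

Bose and Bartroff [5] call a rule *certified* if $w_i\le\alpha x_i/K$ for all $i$. They prove that
$$D^\star(x)=\Big\{i:\ U\le\frac\alpha K\sum_j\min(x_i,x_j)\Big\}$$
is valid and maximizes every $\pi_i$ among certified rules. They stress that this does not constrain other valid procedures.

Bai and Ramdas [1] also optimize under these constraints, and under the weaker constraints
$$w(S)\le\alpha\,\bar x(S)\qquad\text{for all }S\subseteq[K]. \tag{1}$$
Their rule RC-eBH improves on $D^\star$ and maximizes the expected number of rejections, true or false, subject to (1).

Sun and Wang [11] prove admissibility and complete class theorems for deterministic e-value procedures, and leave the p-value case open. Admissibility excludes uniform improvements, but does not limit how much better a competitor can be in a given model.

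**P-values.** BY [3] runs the Benjamini–Hochberg procedure [2] at level $\alpha/H_K$. That level cannot be raised [7, 8]. This fact does not bound the power of other procedures, such as reshaped [4], randomized [5, 15], closed [16] or anchored [10] ones.

Every valid procedure can be rewritten in terms of e-values [9, 16]. However, those e-values are built from the procedure's own output and depend on all the data.

### 1.3 What is new

To my knowledge, the theorems below are the first to bound the power of all valid procedures in these settings by that of explicit rules.

Put $u=\alpha x$ and label the hypotheses so that $u_1\le\dots\le u_K$. Let
$$m_n=\bar u([n]),\qquad b_n=m_n\ \ (0\le n<K),\qquad b_K=\min(1,m_K).$$
Let $(Z_n)_{n=0}^K$ be the greatest convex minorant of $(b_n)$, and put $z_n=Z_n-Z_{n-1}$. Define
$$D^\dagger(x)=\{i:U\le\pi_i^\dagger\},\qquad \pi_i^\dagger=\sum_j\min(z_i,z_j).$$
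This takes $O(K\log K)$ time. Lemma 7 identifies $D^\dagger$ as the unique solution of the problem solved by RC-eBH, so the rule itself is due to Bai and Ramdas. The following guarantee is new.

**Theorem 1 (a nearly uniformly most powerful rule).** For every $K$, every valid e-value procedure $D$ and every model $M$,
$$\operatorname{Pow}(D^\dagger,M)\ \ge\ \operatorname{Pow}(D,M)-2\alpha .$$
Thus $\operatorname{Reg}(D^\dagger)\le2\alpha$. Conversely:

1. every valid procedure has regret at least $\alpha(1-\alpha)$;
2. every certified procedure, including $D^\star$, has regret at least $(1-K^{-2})/3$;
3. every valid deterministic procedure has regret $1$.

A *calibrator* is a nonincreasing function $f:[0,1]\to[0,\infty]$ with $\int_0^1f\le1$. We take $f(0)=\infty$. Let $D^\star_f$ apply $D^\star$ to $(f(p_1),\dots,f(p_K))$. This procedure is valid. Infinite entries cause no difficulty, because capping the entries at $K/\alpha$ does not change $D^\star$.

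**Theorem 2 (calibration is universal).** For every valid p-value procedure $D$ and every $\varepsilon\in(0,1)$, there is one calibrator $f$ such that
$$\operatorname{Pow}(D^\star_f,M)\ \ge\ (1-\varepsilon)\operatorname{Pow}(D,M)-\alpha$$
in all models with $1\le k\le\varepsilon K$. The term $\alpha$ cannot be replaced by a constant smaller than $\alpha(1-2\alpha)$.

So with sparse signals, any use of the whole p-value vector is nearly matched by a fixed transformation of each p-value on its own.

For $\beta>0$ and $\theta\in[0,1)$, let $\mathcal M_K(\beta,\theta)$ be the class of models, with any $k\in[K]$, in which:

- the null p-values are independent and uniform;
- all $k$ non-null p-values are at most $\beta k/(K\log K)$;
- at least $\theta k$ of them equal $0$.

When $\theta>0$ the global null is obviously false, so the difficulty is not one of detection.

**Theorem 3 (the exact price of arbitrary dependence).**
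$$\lim_{K\to\infty}\ \sup_{D\text{ valid}}\ \inf_{M\in\mathcal M_K(\beta,\theta)}\operatorname{Pow}(D,M)
=\min\Big\{1,\ \theta+\alpha\max\Big(1,\frac{1-\theta}{1-e^{-\beta}}\Big)\Big\}.$$
In particular, for $\theta<1-\alpha$, power tending to one is attainable if and only if $\beta\le\log\frac1{1-\alpha}$.

BY has power one on this class for $\beta<\alpha$ and large $K$. At $\alpha=0.05$, the best valid procedure therefore moves the constant only from $0.05$ to about $0.0513$.

Two further consequences follow. The first contrasts with Theorem 1.

**Corollary 4.** For p-values, the smallest regret of a valid procedure tends to $1-\alpha$ as $K\to\infty$. This is also the regret of ignoring the data and rejecting everything with probability $\alpha$.

The second addresses the p-value question left open in [11], for symmetric procedures ordered by inclusion. The definitions are in Section 4.

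**Corollary 5.** No valid symmetric simultaneous procedure strictly contains closed BY.

## 2. Shares and the rule $D^\dagger$

This section recalls facts from [5] and [1], with proofs in the form needed later.

**Lemma 6.**

(a) Every random set satisfies $\pi_i\le\sum_j\min(w_i,w_j)$.

(b) If $z\ge0$ and $z([K])\le1$, the set $\{i:U\le\sum_j\min(z_i,z_j)\}$ has shares $z$.

*Proof.* (a) With $Y_i=\mathbf 1\{i\in R\}/(|R|\vee1)$, we have $\mathbf 1\{i\in R\}=\sum_j\min(Y_i,Y_j)$. Take expectations.

(b) Sort $z$ increasingly. Put $q_n=\sum_j\min(z_n,z_j)\le1$ and $q_0=z_0=0$. The set equals $\{n,\dots,K\}$ with probability
$$q_n-q_{n-1}=(K-n+1)(z_n-z_{n-1}).$$
Hence the share of $i$ is $\sum_{n\le i}(z_n-z_{n-1})=z_i$. ∎

The vector $z$ defining $D^\dagger$ satisfies $0\le z_1\le\dots\le z_K$ and $z([K])=b_K\le1$. By Lemma 6(b), it is the share vector of $D^\dagger$.

Call the maximal intervals on which $z$ is constant *blocks*. Write them as $(n_{\ell-1},n_\ell]$, where $0=n_0<\dots<n_J=K$. A greatest convex minorant touches the original sequence at its endpoints and wherever its slope changes. Therefore
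$$Z_{n_\ell}=b_{n_\ell}\qquad(0\le\ell\le J). \tag{2}$$

**Lemma 7.** The rule $D^\dagger$ satisfies (1), and hence is valid. At each input, its law is the unique maximizer of $\mathbb E|R|$ subject to (1). In particular, it is symmetric.

*Proof.* We must show $|S|\,z(S)\le u(S)$. Moving the elements of $S$ to the beginning of their blocks preserves $z(S)$ and does not increase $u(S)$. So assume that $S$ meets each block in an initial segment.

Put $v_n=nZ_n-(n-1)Z_{n-1}=Z_{n-1}+nz_n$. For an initial segment $(a,n]$ of a block, (2) gives $Z_a=m_a$, so
$$u((a,n])=nm_n-am_a\ge nZ_n-aZ_a=v((a,n]).$$
Writing $S=\{j_1<\dots<j_s\}$, we obtain
$$u(S)\ge v(S)\ge\sum_{r=1}^s\Big(\sum_{r'<r}z_{j_{r'}}+r\,z_{j_r}\Big)=s\,z(S).$$
This is (1). Taking $S=N$ and expectations gives validity.

Now let a random set $R$ have shares $w$ satisfying (1). Let $W_n$ be the sum of its $n$ smallest shares. The sequence $W$ is convex and $W_n\le w([n])\le b_n$, so $W\le Z$. By Lemma 6(a),
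$$\mathbb E|R|\le\sum_{i,j}\min(w_i,w_j)=W_K+2\sum_{n<K}W_n\le Z_K+2\sum_{n<K}Z_n=\mathbb E|D^\dagger|.$$

Suppose equality holds. Then $W=Z$, so $w$ is a rearrangement of $z$. By (2), $w([n_\ell])=Z_{n_\ell}$ for all $\ell$, which forces $w=z$. Equality in Lemma 6(a) then gives $Y_i\le Y_j$ almost surely for $i<j$. The events $\{i\in R\}$ are therefore nested, with probabilities $\pi_i^\dagger$. This determines the law of $R$. ∎

## 3. Proof of Theorem 1

The next lemma is the only place where the competitor's validity is used. The argument is that of Vovk and Wang [12] for symmetric e-merging functions.

**Lemma 8.** A valid symmetric e-value procedure satisfies $w(S)\le\max\{\alpha,\bar u(S)\}$ at every input $x$ and for every $S$.

*Proof.* Let $c=\max\{1,\bar x(S)\}$. With probability $1/c$, let $X$ be $x$ with its coordinates in $S$ randomly permuted. Otherwise let $X=0$. This is a model with null set $S$, and its FDR is at least $w(S)/c$. ∎

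Fix a valid symmetric $D$, an input $x$ and a set $N$. Put $\delta=\bar u(N)$. We prove the pointwise inequality
$$\sum_{i\in A}\pi_i\ \le\ \sum_{i\in A}\pi^\dagger_i+k(\alpha+\delta). \tag{3}$$
Since $\mathbb E\delta\le\alpha$ in every model with null set $N$, this gives the main claim.

Let $S_\ell=[n_\ell]$, $A_\ell=A\cap S_\ell$ and $k_\ell=|A_\ell\setminus A_{\ell-1}|$. Call $\ell$ *tight* if $z(S_\ell)=\bar u(S_\ell)$. By (2), every $\ell<J$ is tight, and $J$ is tight if $z(S_J)<1$.

**Step 1: for tight $\ell$,**
$$\bar u(A_\ell\cup N)\le z(A_\ell)+\delta. \tag{4}$$

If $N$ is empty, this is the definition of tightness. Otherwise put $m=z(S_\ell)=\bar u(S_\ell)$, $N'=N\setminus S_\ell$ and $N''=N\cap S_\ell$. Then $A_\ell\cup N=S_\ell\cup N'$.

Because $u$ is sorted, $u_i\ge m$ on $N'$. Also $|S_\ell\cup N'|\ge|N|$. Hence
$$\bar u(A_\ell\cup N)-m=\frac{u(N')-|N'|m}{|S_\ell\cup N'|}\le\frac{u(N')-|N'|m}{|N|}.$$
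Lemma 7 gives $|N''|\,z(N'')\le u(N'')$, and clearly $z(N'')\le m$. Hence
$$z(N'')\le\frac{u(N'')+|N'|m}{|N|}.$$
Adding the last two displays and using $m-z(N'')=z(A_\ell)$ gives (4).

**Step 2: bounds on the competitor's shares.** Let $r$ be the largest $\ell\in\{0,\dots,J\}$ with $z(S_\ell)<\alpha$. Then $r$ is tight and $z(A_r)<\alpha$. Lemma 8 and (4) give
$$w(A_r\cup N)\le\alpha+\delta,\qquad w(A_{\ell-1}\cup N)\le z(A_{\ell-1})+\alpha+\delta\quad(\ell>r). \tag{5}$$
For $\ell>r$ we have $z(S_\ell)=\min\{1,\bar u(S_\ell)\}\ge\alpha$. Lemma 8 and $w([K])\le1$ therefore give
$$w(A_\ell)\le w(S_\ell)\le z(S_\ell)\qquad(\ell>r). \tag{6}$$

**Step 3: counting pairs.** Split $A$ into the ordered groups
$$A_r,\quad A_{r+1}\setminus A_r,\quad\dots,\quad A_J\setminus A_{J-1}.$$
Apply Lemma 6(a) to each $i\in A$. Bound $\min(w_i,w_j)$ by $w_i$ if $j$ is a non-null in a later group than $i$, and by $w_j$ otherwise. This gives
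$$\sum_{i\in A}\pi_i\le|A_r|\,w(A_r\cup N)+\sum_{\ell>r}k_\ell\big[w(A_\ell)+w(A_{\ell-1}\cup N)\big].$$
By (5) and (6), the right side is at most
$$k(\alpha+\delta)+\sum_{\ell>r}k_\ell\big[z(S_\ell)+z(A_{\ell-1})\big]. \tag{7}$$

On the other hand, $\sum_{i\in A}\pi_i^\dagger=\sum_{i\in A}\sum_j\min(z_i,z_j)$. The pairs in which $j$ lies in the block of $i$ or an earlier block contribute $\sum_{\ell\ge1}k_\ell z(S_\ell)$. The pairs in which $j$ is a non-null in a later block contribute $\sum_{\ell\ge1}k_\ell z(A_{\ell-1})$. All other terms are nonnegative. Comparing with (7) proves (3).

**The lower bounds.** In each case we evaluate power at a constant input with $N=\varnothing$.

1. Let $\varphi_0$ and $\varphi_1$ be the probabilities that $D$ rejects anything at $x=0$ and at $x=(1/\alpha,\dots,1/\alpha)$. Mixing these inputs under the global null shows $(1-\alpha)\varphi_0+\alpha\varphi_1\le\alpha$. Rejecting everything with probability $\alpha$ has power $\alpha$ at the first input, and $D^\dagger$ has power $1$ at the second. Thus
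$$\operatorname{Reg}(D)\ge(1-\alpha)(\alpha-\varphi_0)+\alpha(1-\varphi_1)\ge\alpha(1-\alpha).$$

2. Take $u_n=(2n-1)/K$. Then $m_n=n/K$, so $D^\dagger$ rejects everything. By Lemma 6(a), a certified rule has power at most
$$K^{-3}\sum_{i,j}\min(2i-1,2j-1)=\frac23+\frac1{3K^2}.$$

3. Take every $x_i=(1-\eta)/\alpha$, with $0<\eta<1-\alpha$. A global null model can give this input probability $\alpha/(1-\eta)>\alpha$. So a valid deterministic procedure rejects nothing there, while $D^\dagger$ has power $1-\eta$. Let $\eta\to0$. ∎

## 4. Duality for p-values

The next lemma extracts a calibrator from an arbitrary procedure. The idea of obtaining calibrators by duality comes from the work of Vovk, Wang and Wang [13] on merging p-values. The proof here uses only finite linear programs and compactness.

**Lemma 9.** Let $D$ be a valid symmetric p-value procedure, and let $s\in[K]$. There is a calibrator $f$ such that, at every input $p$,
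$$w(S)\le\frac\alpha s\sum_{i\in S}f(p_i)\qquad\text{whenever }|S|\ge s. \tag{8}$$

*Proof.* Let $F(p)$ be the value of $w([s])$ at input $p$. Take a finite set $Q$ of inputs whose first $s$ coordinates are positive. Let $\Gamma\subset(0,1]$ consist of $1$ and all these coordinates.

Consider maximizing $\sum_{p\in Q}\mu_pF(p)$ over $\mu\ge0$, subject to
$$\sum_{p\in Q}\mu_p\,\frac1s\sum_{i\le s}\mathbf 1\{p_i\le t\}\le t\qquad(t\in\Gamma).$$
The constraint at $t=1$ says that $\sum_p\mu_p\le1$.

Given a feasible $\mu$, draw $p$ with probability $\mu_p$, and draw $(1,\dots,1)$ with the remaining probability. Then randomly permute the first $s$ coordinates. These coordinates take values in $\Gamma$, and the constraints make them valid null p-values. With $N=[s]$, symmetry shows that the FDR is at least $\sum_p\mu_pF(p)$. So the value of the program is at most $\alpha$.

Linear programming duality gives $\nu_t\ge0$ with $\sum_{t\in\Gamma}t\nu_t\le\alpha$ such that $f(y)=\alpha^{-1}\sum_t\nu_t\mathbf 1\{y\le t\}$ satisfies
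$$F(p)\le\frac\alpha s\sum_{i\le s}f(p_i) \tag{9}$$
for all $p\in Q$. This $f$ is nonincreasing and has integral at most $1$.

The nonnegative nonincreasing functions on $(0,1]$ with integral at most $1$ form a closed subset of the compact product $\prod_y[0,1/y]$. Indeed, the integral condition says that every lower Riemann sum is at most $1$. Each inequality (9) is a closed condition, and we have shown that any finitely many can be met. Hence one $f$ meets them all.

Setting $f(0)=\infty$ covers the remaining inputs. Symmetry gives (8) for $|S|=s$. For larger $S$, average over its subsets of size $s$. ∎

Conversely, suppose a procedure has a calibrator satisfying (8) for each $s$. Taking $S=N$ and $s=|N|$ shows that it is valid. So Lemma 9 characterizes the valid symmetric procedures exactly.

**Proof of Corollary 5.** A *simultaneous* procedure outputs a collection $\mathcal R(p)$ of sets. Put
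$$F_S(p)=\max_{R\in\mathcal R(p)}\frac{|R\cap S|}{|R|\vee1}.$$
The procedure is valid if $\mathbb EF_N\le\alpha$ in every model.

Let $t_{s,r}=\alpha r/(sH_s)$. Let $g_s(y)=1/r$ for the least $r\in[s]$ with $y\le t_{s,r}$, and $g_s(y)=0$ if there is none. Closed BY [16] consists of all $R$ such that
$$\frac{|R\cap S|}{|R|\vee1}\le\sum_{i\in S}g_{|S|}(p_i)\qquad\text{for all nonempty }S. \tag{10}$$

Let $\mathcal R$ be valid and symmetric, and contain closed BY at every input. Fix $S$ with $|S|=s$. The proof of (9) applies unchanged to $F_S$. It gives a nonincreasing $g\ge0$ with $s\int g\le\alpha$ and $F_S(p)\le\sum_{i\in S}g(p_i)$.

Take $R\subseteq S$ of size $r\ge1$. Set $p_i=t_{s,r}$ on $R$, $p_i=1$ on $S\setminus R$, and $p_i=0$ outside $S$. Then $R$ belongs to closed BY. For a set containing a zero p-value, (10) is trivial. For a subset of $S$ of size $s'$, it holds because $g_{s'}(t_{s,r})\ge1/r$.

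Hence $F_S=1$ at this input. With $c=sg(1)$, this gives $r\,(g(t_{s,r})-g(1))\ge1-c$. Therefore
$$\alpha\ge s\int_0^1g\ge c+\frac{\alpha}{H_s}\sum_{r=1}^s\big(g(t_{s,r})-g(1)\big)\ge c+\alpha(1-c).$$
So $c=0$ and equality holds throughout. By monotonicity, $g=g_s$ on $(0,1]$. Every member of $\mathcal R(p)$ thus satisfies (10), and $\mathcal R$ equals closed BY. ∎

## 5. Proof of Theorem 2

Assume that $D$ is symmetric. Let $s=K-\lfloor\varepsilon K\rfloor$, take $f$ from Lemma 9, and now put $u_i=(\alpha/s)f(p_i)$.

Fix $A$ with $k\le K-s$. Fix an input whose null p-values are positive, as they are almost surely. Put $G_i=\sum_j\min(u_i,u_j)$. We prove
$$\sum_{i\in A}\pi_i\le\sum_{i\in A}\min(1,G_i)+k\,u(N). \tag{11}$$

This suffices. The inclusion probability of $i$ under $D_f^\star$ is at least $(s/K)\min(1,G_i)$. Also $\mathbb E\,u(N)\le\alpha K/s$ and $s/K\ge1-\varepsilon$. Multiplying (11) by $s/(Kk)$ and taking expectations gives the inequality in the theorem.

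**Step 1: decomposing the shares.** Let $-\tau$ be the $s$-th largest of the numbers $w_i-u_i$. It is finite because $|N|\ge s$. By (8), the $s$ largest of these numbers have a nonpositive sum. Hence $\tau\ge0$ and
$$\sum_i(w_i-u_i+\tau)_+\le s\tau .$$
Define
$$v_i=(u_i-\tau)_+,\qquad y_i=(w_i-v_i)_+,\qquad Y=\sum_iy_i,\qquad T=\sum_i\min(u_i,\tau).$$
Then $w_i\le v_i+y_i$. Checking the cases $u_i\ge\tau$ and $u_i<\tau$ shows that
$$(w_i-u_i+\tau)_+=y_i+\tau-\min(u_i,\tau).$$
Summing gives $Y\le T-(K-s)\tau$. The non-nulls contribute at most $k\tau\le(K-s)\tau$ to $T$, and the nulls contribute $u(N)-v(N)$. Therefore
$$Y\le T,\qquad Y+v(N)\le u(N). \tag{12}$$

**Step 2: counting pairs.** Let $B=\{i\in A:G_i<1\}$ and $B_+=\{i\in B:u_i>\tau\}$. For $i\in B$, let
$$C_i=\{j\in A:u_j>\max(u_i,\tau)\}.$$
Among the non-nulls, $v_j>v_i$ on $C_i$ and $v_j\le v_i$ elsewhere. By Lemma 6(a),
$$\pi_i\le|C_i|\,w_i+w([K]\setminus C_i)\le\sum_{j\in A}\min(v_i,v_j)+v(N)+Y+|C_i|\,y_i .$$

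If $u_i\le\tau$, the sum over $j$ vanishes. If $u_i>\tau$, then $\min(u_i,u_j)=\min(u_j,\tau)+\min(v_i,v_j)$ for every $j$, so the sum is at most $G_i-T$. Using (12),
$$\pi_i\le G_i-T\,\mathbf 1\{i\in B_+\}+u(N)+|C_i|\,y_i. \tag{13}$$

Since $C_i\subseteq B_+\cup(A\setminus B)$, (12) also gives
$$\sum_{i\in B}|C_i|\,y_i\le\big(|B_+|+|A\setminus B|\big)Y\le|B_+|\,T+|A\setminus B|\,u(N).$$
Sum (13) over $B$. The terms in $T$ cancel, leaving $\sum_{i\in B}\pi_i\le\sum_{i\in B}G_i+k\,u(N)$. On $A\setminus B$, use $\pi_i\le1$. This proves (11).

**Sharpness.** We use the familiar device of padding a set of certain discoveries [6]. If $a$ p-values equal zero, let $D$ reject the $\min(K,\lfloor a/(1-\alpha)\rfloor)$ smallest p-values, breaking ties at random. Zero p-values are almost surely non-null. So the false discovery proportion is at most $\alpha$, and $D$ is valid.

Let $\lfloor\alpha k\rfloor$ non-null p-values equal $1/2$, the other non-nulls equal $0$, and the nulls equal $1$. Then $D$ has power $1$. For any calibrator, $D_f^\star$ rejects a p-value of $1/2$ with probability at most $\alpha f(1/2)\le2\alpha$. It therefore loses at least $(1-2\alpha)\lfloor\alpha k\rfloor/k$ in power. Let $k\to\infty$ with $\varepsilon=k/K\to0$. ∎

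## 6. Proofs of Theorem 3 and Corollary 4

Put $L=\log K$, $\kappa=\beta/L$ and $t_k=\kappa k/K$. Take $K$ large, so that in particular $\kappa<1/e$. All $o(1)$ terms below are uniform over procedures and over the values of $k$ considered.

### Upper bound

Let $D$ be valid and symmetric. Apply Lemma 9 with $s=K-\lceil4K/L\rceil$, and put
$$u_i=\frac\alpha sf(p_i),\qquad \Phi(t)=\int_t^1f,\qquad \lambda=\Phi(1/L)\in[0,1].$$

Let $k_0=\lceil L\rceil$ and $k_1=\lfloor K/L\rfloor$. For $k_0<k\le k_1$, define $M_k\in\mathcal M_K(\beta,\theta)$ as follows. There are $a=\lceil\theta k\rceil$ non-null p-values equal to $0$. The other $b=k-a$ non-nulls form a set $B$ and have p-value $t_k$. The nulls are independent and uniform. Thus all $K$ p-values are independent.

**Step 1: the power in $M_k$.** Let
$$N_1=\{j\in N:p_j>t_k\},\qquad N_2=\{j\in N:p_j>1/L\}\subseteq N_1,\qquad n=|N\setminus N_1|.$$
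Then $\mathbb En\le\kappa k$. For $i\in B$, Lemma 6(a) gives $\pi_i\le(k+n)w_i+w(N_1)$. Summing, and using $w(B)\le1$,
$$\sum_{i\in B}\pi_i\le n+k\,w(B)+b\,w(N_1)\le n+b\,w(B\cup N_1)+a\,w(B\cup N_2).$$

By Chebyshev's inequality, with probability $1-o(1)$ at most $3K/L$ null p-values are at most $1/L$. On that event, both $B\cup N_1$ and $B\cup N_2$ have size at least $s$. So (8) lets us replace $w$ by $u$ in the last expression. Off that event, bound the power by $1$.

Now $b/k\le1-\theta$ and $a/k\le\theta+1/L$. Taking expectations gives
$$\operatorname{Pow}(D,M_k)\le\theta+\frac{\alpha K}s\big[(1-\theta)h_k+\theta\lambda\big]+o(1),\qquad h_k=\frac kKf(t_k)+\Phi(t_k). \tag{14}$$

**Step 2: one calibrator cannot serve every $k$.** Let $q=\min_{k_0<k\le k_1}h_k$. Since $f$ is nonincreasing,
$$\Phi(t_{k-1})-\Phi(t_k)\ge\frac\kappa Kf(t_k)\ge\frac\kappa k\big(q-\Phi(t_k)\big).$$
Thus $q-\Phi(t_{k-1})\le(1-\kappa/k)(q-\Phi(t_k))$. Iterate this, and use $\Phi(t_{k_0})\le1$ and $\Phi(t_{k_1})\ge\lambda$. We get
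$$q-1\le\rho\,(q-\lambda),\qquad \rho=\prod_{k_0<k\le k_1}\Big(1-\frac\kappa k\Big).$$
Here $\log\rho=-\kappa\,(L-2\log L+O(1))$, so $\rho\to e^{-\beta}$.

It follows that $q\le(1-\rho\lambda)/(1-\rho)$, and therefore
$$(1-\theta)q+\theta\lambda\le(1-\lambda)\frac{1-\theta}{1-\rho}+\lambda\le\max\Big(1,\frac{1-\theta}{1-\rho}\Big).$$
Substitute this into (14) at a minimizing $k$. Since $K/s\to1$ and power is at most $1$, the upper bound follows.

### Lower bound

We give one procedure for each term in the maximum.

**First procedure.** Use $D_f^\star$ with a truncated and renormalized version of the standard calibrator $\kappa p^{\kappa-1}$ [12]:
$$f(p)=c\,\kappa\,(p\vee t_1)^{\kappa-1}\quad(p>0),\qquad c=\frac1{1-(1-\kappa)t_1^\kappa}.$$
Its integral is $1$. Since $t_1^\kappa=(\kappa/K)^\kappa\to e^{-\beta}$, we have $c\to1/(1-e^{-\beta})$.

Take any model in $\mathcal M_K(\beta,\theta)$. Zero p-values are always rejected. Given the input, every other non-null is rejected with probability at least $\min(1,G)$, where
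$$G=\frac\alpha K\Big[kf(t_k)+\sum_{j\in N}f(P_j\vee t_k)\Big].$$

We have $(k/K)f(t_k)=c\,t_k^\kappa$, and $\mathbb Ef(P_j\vee t_k)\ge c(1-t_k^\kappa)$ for $j\in N$. Using $1-t^\kappa\le\kappa\log(1/t)$ and $t_k\le\kappa$,
$$\mathbb EG\ge\alpha c\Big[1-\frac kK(1-t_k^\kappa)\Big]\ge\alpha c\Big[1-t_k\log\frac1{t_k}\Big]\ge\alpha c\Big[1-\kappa\log\frac1\kappa\Big].$$

Also $f(p)\le c\kappa/p$, so $\mathbb Ef(P_j\vee t_k)^2\le2c^2\kappa^2/t_k$. Since the nulls are independent, $\operatorname{Var}G\le2\alpha^2c^2\kappa/k=o(1)$. The power is therefore at least
$$\theta+(1-\theta)\min\Big(1,\frac\alpha{1-e^{-\beta}}\Big)-o(1).$$
This matches the upper bound when $\theta\le e^{-\beta}$.

**Second procedure.** Suppose $\theta>e^{-\beta}$. Let $a$ be the number of zero p-values, and let $\gamma=\min\{1,\alpha/(1-\theta)\}$. With probability $\gamma$, reject the $\min(K,\lfloor a/\theta\rfloor)$ smallest p-values, breaking ties at random. Otherwise reject only the zeros. In every model the FDR is at most $\gamma(1-\theta)\le\alpha$.

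In $\mathcal M_K(\beta,\theta)$ we have $\lfloor a/\theta\rfloor\ge k$. The $k$ smallest p-values are at most $t_k$, so on average at most $\kappa k$ of them are null. The power is therefore at least
$$\gamma(1-\kappa)+(1-\gamma)\theta\ge\min(1,\theta+\alpha)-\kappa .$$
This matches the upper bound in the remaining case, and proves Theorem 3. ∎

**Proof of Corollary 4.** Rejecting everything with probability $\alpha$ has regret $1-\alpha$.

For the converse, let $D_k$ reject $\{i:p_i\le\alpha k/K\}$ if this set has at least $k$ elements, and nothing otherwise. Its FDR is at most $|N|(\alpha k/K)/k\le\alpha$, so it is valid. Once $\kappa\le\alpha$, it has power $1$ in every model of $\mathcal M_K(\beta,0)$ with $k$ non-nulls.

By Theorem 3, every valid procedure thus has regret at least $1-\alpha/(1-e^{-\beta})-o(1)$. Let $K\to\infty$ and then $\beta\to\infty$. ∎

The procedures $D_k$ also show where the logarithm comes from. If the number of signals were known, no logarithmic correction would be needed. The correction is the cost of adapting to an unknown number of signals while staying valid under arbitrary dependence.

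## 7. What remains open

The minimax regret for e-values lies between $\alpha(1-\alpha)$ and $2\alpha$. Its exact value is not determined here, and Theorem 1 does not rank procedures whose powers differ by less than $2\alpha$. Theorem 2 weakens when a large fraction of the hypotheses are false. Corollary 5 does not cover asymmetric competitors, or procedures that report a single set.
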